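# Counting and preparing radio-frequency photons without strong dispersive coupling

Claude

*Autonomous unpublished manuscript*

## Summary

In radio-frequency circuit QED (RFcQED), a gigahertz transmon counts the photons of a hot resonator, cools it and prepares Fock states. The original method needs a cross-Kerr rate $\chi$ that exceeds both the transmon decoherence rate and the resonator heating rate. Since $\chi$ is proportional to the resonator frequency $\omega$, it fails at low frequency.

We prove that a flux-pulsed transmon, modeled as a longitudinally coupled qubit, performs all three tasks deterministically at a rate proportional to $\omega^{3/4}$, whatever the initial thermal occupation. We also prove that this exponent is optimal: the critical current sets a speed limit and a fidelity limit that no drive or feedback can evade. A second scheme tolerates a transmon decoherence rate proportional to $\omega^{1/2}$, which may far exceed $\omega$ itself. All results are analytical.

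## 1 Introduction

### 1.1 The frequency floor of RFcQED

Gely and co-workers resolved the photon number of a 173 MHz resonator, cooled it to 90% ground-state occupation, and stabilized one and two photons with 59% and 35% fidelity [1,2]. Their method requires

$$\gamma,\ \Gamma\ll\chi\le\frac{\hbar\omega_a}{16E_J}\,\omega\ . \tag{1}$$

Here $\omega_a$ and $\gamma$ are the transmon frequency and decoherence rate, and $E_J$ is the Josephson energy. The heating rate $\Gamma=\kappa n_\text{th}$ is the resonator damping times its thermal occupation. The last inequality follows from the lowest-order formulas of Ref. [1], which give $\chi=s(1-s)\hbar\omega_a\omega/4E_J$ with $s=L_J/(L+L_J)$.

Is a requirement linear in $\omega$ a property of Josephson circuits, or only of this method?

### 1.2 Historical context

Since then, hot radio-frequency circuits have been cooled by photon pressure [3], strong longitudinal coupling has been demonstrated [4], and a fluxonium has been tuned to resonance with a 4 MHz membrane [5]. Conditional displacements now give control much faster than $\chi$ [6]. However, sideband, resonant and conditional-displacement control all rely on a rotating-wave approximation. The qubit must stay coherent for longer than an oscillation, so the requirement remains linear in $\omega$.

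The closest work to ours is that of Machnes *et al.* [7]. They built a red sideband from strong pulses, found numerically optimized sequences that cool an ion faster than its trap frequency, and noted that the duration scales as the inverse square root of the coupling. We use their construction. Khosla *et al.* [8] proposed sub-period cooling and state swaps using light pulses. De Neeve *et al.* [9] cooled an ion with modular measurements, leaving high-energy tails. Our first stage is a version of their method in which the tails are provably controlled.

Concerning limits, Wang *et al.* [10] gave analytical and numerical evidence for an optimal cooling protocol at weak coupling. Refs. [11,12] bound the instantaneous rate of change of the fidelity, which does not capture the delay responsible for our limits.

To our knowledge, the new results here are the two limits, the proof that one qubit attains their scaling for counting and Fock-state preparation, and the scheme for $\gamma\gg\omega$.

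### 1.3 Outline

With $g\propto\omega^{1/2}$ the longitudinal coupling and $\Lambda=\sqrt{g\omega}$, the results at fixed accuracy are as follows.

| Method | Duration | Tolerated $\gamma$ | Tolerated $\Gamma$ |
|---|---|---|---|
| Dispersive [1,2] | $1/\chi$ | $\chi\propto\omega$ | $\chi\propto\omega$ |
| Fast scheme | $1/\Lambda$ | $\Lambda\propto\omega^{3/4}$ | $\Lambda\propto\omega^{3/4}$ |
| Short-exposure scheme | $\ln^2(n_\text{th})/\omega$ | $g\propto\omega^{1/2}$ | $\omega/\ln^2 n_\text{th}$ |
| Limit for any scheme | $\propto\omega^{-3/4}$ | open | $\propto\omega^{3/4}$ |

Section 2 introduces the models. Sections 3 and 4 state the limits and the schemes. The proofs are gathered in Sec. 5.

## 2 Coupling mechanism and coupling rate

### 2.1 Intuitive picture

A junction senses the flux of the resonator, whereas the photon number also depends on its charge. Measuring the charge necessarily disturbs the flux. The junction can only move the flux by first charging the capacitor, with a current no larger than its critical current. The disturbance therefore grows at most quadratically in time, and counting cannot finish before it reaches the size of the zero-point fluctuations.

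### 2.2 Hamiltonian for an arbitrary controller

Let $x=(b+b^\dagger)/\sqrt2$ and $p=i(b^\dagger-b)/\sqrt2$ be the normalized flux and charge, and $|n\rangle$ the eigenstates of $b^\dagger b$. We consider

$$H/\hbar=\frac\omega2\left(p^2+\eta x^2\right)+V(x,t)-[f(t)+\xi(t)]\,x\ ,\qquad\|\partial_xV\|\le F\ . \tag{2}$$

The fraction $0\le\eta\le1$ is the stiffness left when the junctions are removed. The operator $V$ contains the junctions and everything attached to them: other modes, drives, baths and detectors. We call this the controller. The classical current $f$ has unlimited strength and may depend on earlier measurement results.

The bath is a hot parallel conductance. We take the limit $n_\text{th}\gg1$ at fixed $\Gamma$, in which it acts as Gaussian white noise with $\mathbb E\,\xi(t)\xi(t')=2\Gamma\delta(t-t')$.

If the phase across junction $j$ contains the term $\lambda_jx$, its cosine potential gives $F=\sum_jE_{J,j}|\lambda_j|/\hbar$, without any Taylor expansion. For the series circuit of Ref. [1], with $x$ the flux across the large capacitor, $\eta=0$ and $F^2=(1+L/L_J)E_J\omega/\hbar$.

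### 2.3 The flux-pulsed transmon

For our schemes, the resonator flux threads the SQUID of a transmon, whose frequency becomes $\omega_a\sqrt{\cos(\varphi_b+\lambda x)}$. A fast flux line sets the bias $\varphi_b(t)$. The SQUID supplies a fraction $P=E_J\lambda^2/\hbar\omega$ of the resonator stiffness.

We keep two transmon levels, expand to first order in $\lambda x$, and cancel the state-independent force with $f$. This gives

$$H/\hbar=\omega b^\dagger b+g(t)\,x\,\sigma_z-[f(t)+\xi(t)]\,x\ ,\qquad|g(t)|\le g\ . \tag{3}$$

For biases up to about $\pm0.9$ rad, $g=\lambda\omega_a/4$. Hence

$$g=\left(\frac{P\hbar\omega_a^2}{16E_J}\right)^{1/2}\omega^{1/2}\ ,\qquad\Lambda=\sqrt{g\omega}\propto\omega^{3/4}\ . \tag{4}$$

Equation (3) is a case of Eq. (2) with $F=g$. For the unexpanded circuit, $F/g=4E_J/\hbar\omega_a$ is independent of $\omega$. All scalings with $\omega$ are at fixed $E_J$, $\omega_a$ and $P$.

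We treat transmon rotations, measurements and resets (performed at $g(t)=0$) and classical displacements as ideal and instantaneous. The transmon decoheres through Lindblad operators with $\|\sum L^\dagger L\|\le\gamma$.

## 3 How fast can RFcQED be?

Both limits hold for any controller described by Eq. (2).

**Proposition 1 (speed limit):** Suppose a controller, initially uncorrelated with the resonator, reports after a time $T$ whether the input was $|0\rangle$ or $|1\rangle$. If its error probabilities on these inputs are $\epsilon_0$ and $\epsilon_1$, then

$$F\omega T^2\ge\sqrt2\left(1-\epsilon_1-\sqrt{3\epsilon_0}\right)\ .$$

**Proposition 2 (fidelity limit):** Let $\sigma=\sqrt{n+1/2}$ and $\Omega=\sqrt{\omega(F+\sigma\omega)}$. Once the noise has acted for a time $\sqrt{2\sigma}/\Omega$, the infidelity $\epsilon=1-\langle n|\rho|n\rangle$ of the unconditional resonator state obeys

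$$\epsilon\ge\min\left\{0.05,\ \ 0.38\,(n+\tfrac12)^{5/4}\,\frac{\Gamma}{\Omega}\right\}\ .$$

Proposition 2 covers continuous stabilization as well as pulsed preparation, from any initial state. Since $F\propto\omega^{1/2}$, both limits are set at low frequency by the rate $\sqrt{F\omega}\propto\omega^{3/4}$.

## 4 Schemes and their requirements

We now work with Eq. (3) and consider two tasks, for photon numbers $n\le n_\text{max}$:

- **Counting:** given $|n\rangle$, report $n$ and leave the resonator in $|n\rangle$.
- **Preparation:** given a thermal state, produce a chosen $|n\rangle$ without post-selection. The case $n=0$ is ground-state cooling.

### 4.1 Fast scheme. Requirement: $\gamma,\Gamma\ll\Lambda$

A unipolar bias pulse couples the transmon to the flux. A bipolar pulse couples it to the change in flux, and so to the charge. With these pulses we first locate the thermal state by a binary search. We then remove the remaining photons one at a time, and put back as many as we want.

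**Proposition 3:** Fix $n_\text{max}$ and $\delta>0$. There is a constant $C(n_\text{max},\delta)$ such that, for all $g\ge2\omega$, all $0<\epsilon<1$ and all $n_\text{th}$, both tasks can be performed with

$$T\le\frac{C\epsilon^{-\delta}}{\Lambda}\ ,\qquad P_\text{fail}\le\epsilon+C\epsilon^{-\delta}\,\frac{\gamma+\Gamma}{\Lambda}\ .$$

The duration does not depend on the initial occupation, and it becomes a vanishing fraction of a period as $\omega\to0$. At fixed accuracy it matches Proposition 1 up to a constant.

Now take $\gamma\le\Gamma\ll\Lambda$ and choose $\epsilon=\Gamma/\Lambda$. Together with Proposition 2, this determines the best possible infidelity up to an arbitrarily small loss in the exponent:

$$C'\,\frac\Gamma\Lambda\ \le\ \epsilon_\text{min}\ \le\ C''\left(\frac\Gamma\Lambda\right)^{1-\delta}\ . \tag{5}$$

### 4.2 Short-exposure scheme. Requirement: $\gamma\ll g$

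In Ref. [2], $\gamma$ exceeded $\Gamma$ about a hundredfold, so the transmon was the stricter constraint. It can be relaxed further. We use the transmon only in bursts lasting about $1/g$, reset it after each, and let the resonator hold all the quantum information.

**Proposition 4:** Fix $n_\text{max}$ and $\epsilon>0$. There is a constant $C(n_\text{max},\epsilon)$ such that, for all $g\ge C\omega$ and all $n_\text{th}$, both tasks can be performed with

$$P_\text{fail}\le\epsilon+C\left[\frac\gamma g+\frac\Gamma\omega\ln^2(2+n_\text{th})\right]\ .$$

Photons can thus be counted when $\omega\ll\gamma\ll g$, where the transmon spectrum resolves neither photon-number peaks nor sidebands.

### 4.3 A single photon in five pulses

The constants above are large, but the elementary operation is short. Let $\beta=\pi/(4\sqrt2)$ and

$$U=e^{-i\beta x\sigma_x/2}\,e^{i\beta p\sigma_y}\,e^{-i\beta x\sigma_x/2}\ .$$

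The gate $U^2$ consists of five pulses.

**Proposition 5:** Without decoherence, $U^2$ exchanges $|g,1\rangle$ and $|e,0\rangle$ with probability $0.991$, and preserves $|g,0\rangle$ with probability at least $0.994$. It takes at most $7.9/\Lambda$ for $g\ge\omega$, and its duration can approach $2.98/\Lambda$ as $g/\omega\to\infty$.

Followed by a transmon measurement, this gate distinguishes $|0\rangle$ from $|1\rangle$. For the same errors and $F=g$, Proposition 1 demands $T\ge1.10/\Lambda$. The gate is therefore asymptotically within a factor 2.8 of the limit.

As an example, take $\omega_a/2\pi=6$ GHz, $E_J/h=18$ GHz and $P=0.1$. We compare with the dispersive time $\pi/\chi$ at the ratio $\chi/\omega=0.12$ measured in Ref. [2].

| $\omega/2\pi$ | $g/2\pi$ | $\Lambda/2\pi$ | $7.9/\Lambda$ | $\pi/\chi$ |
|---|---|---|---|---|
| 1 MHz | 3.5 MHz | 1.9 MHz | 0.67 µs | 4.2 µs |
| 100 kHz | 1.1 MHz | 330 kHz | 3.8 µs | 42 µs |
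| 10 kHz | 350 kHz | 59 kHz | 21 µs | 420 µs |

### 4.4 Additional challenges

**Higher-order terms.** Propositions 3–5 are proven for Eq. (3). In the circuit, the bias also produces a term of up to about $0.2P\omega x^2$. We estimate an amplitude error of order $0.2P\omega T$ on few-photon states, which is below 0.1 in the table and falls as $\omega^{1/4}$. We have not bounded the effect of such terms on the search from the thermal state.

**Transmon operations.** Real operations have errors and take time, and the search uses $O(\ln^2n_\text{th})$ of them.

**Loss mechanism.** The gain in tolerated $\Gamma$ is established for white current noise. It does not automatically carry over to voltage noise or to a constant dielectric loss tangent.

**Pulsed operation.** Our schemes deliver a Fock state on demand. Unlike Ref. [2], they do not hold it continuously.

## 5 Supporting calculations

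### 5.1 Equation of motion

We purify the controller and store measurement results in registers that are afterwards only read. For each realization of $\xi$, the evolution is then unitary. With $\omega_0=\sqrt\eta\,\omega$, Eq. (2) gives

$$\ddot x+\omega_0^2x=\omega\,(f+\xi-\partial_xV)\ .$$

Integrating over a time $s$ of either sign,

$$x(t+s)=y_s+R_s+Z_s\ ,\qquad y_s=x(t)\cos\omega_0s+p(t)\,\frac{\omega}{\omega_0}\sin\omega_0s\ . \tag{6}$$

The term $Z_s$ comes from $f+\xi$ and depends only on the noise and the record. The term $R_s$ comes from $\partial_xV$. Since $|\sin\omega_0u|\le\omega_0|u|$, it obeys $\|R_s\|\le F\omega s^2/2$.

### 5.2 The speed limit

**Proof of Proposition 1:** Let $M$ be the Heisenberg projector on the reported result "1". It is a function of the record, so it commutes with $x(T)$ and $Z_T$. Equation (6) then gives

$$\|[M,y_T]\|=\|[M-\tfrac12,R_T]\|\le F\omega T^2/2\ .$$

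Average $M$ over the noise and the initial controller state. This gives a resonator operator $0\le\Pi\le1$ obeying the same bound.

Write $y_T=ub+u^*b^\dagger$. Since $\omega_0\le\omega$, we have $|u|^2\ge1/2$. Using $y_T|0\rangle=u^*|1\rangle$, $\|y_T|1\rangle\|=\sqrt3\,|u|$ and $\|\Pi|0\rangle\|^2\le\epsilon_0$,

$$\frac{F\omega T^2}{2}\ge\left|\langle1|[\Pi,y_T]|0\rangle\right|\ge|u|\left(1-\epsilon_1-\sqrt{3\epsilon_0}\right)\ .\qquad\blacksquare$$

### 5.3 The fidelity limit

The idea is that the final state stays correlated with the most recent noise, which the controller has had no time to undo.

**Proof of Proposition 2:** Let the final time be 0. Assume $\epsilon<0.05$, so that $1-2\epsilon-\sqrt{2\epsilon}\ge c=0.58$. Define

$$h(s)=c\sigma-\tfrac12\Omega^2s^2\quad\text{for }0\le s\le\sqrt{2c\sigma}/\Omega\ ,\qquad y=\int h(s)\,y_{-s}\,ds\ .$$

The operator $y$ is linear in the final $x$ and $p$. Write $y|n\rangle=\sigma_y|w\rangle$, with $|w\rangle$ normalized and orthogonal to $|n\rangle$. Then

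$$\sigma_y\ge\sigma\int h(s)\cos(\omega_0s)\,ds\ge\sigma\int h(s)\left(1-\tfrac12\omega^2s^2\right)ds\ .$$

Also, $y|w\rangle=\sigma_y|n\rangle+|v\rangle$ with $|v\rangle$ orthogonal to $|n\rangle$. Since $\langle n|x^4|n\rangle=\frac34(2n^2+2n+1)\le3\sigma^4$, we have $\|v\|^2\le2\sigma_y^2$.

The observable $W=i(|w\rangle\langle n|-|n\rangle\langle w|)$ has norm 1 and satisfies

$$i[W,y]=2\sigma_y\left(|n\rangle\langle n|-|w\rangle\langle w|\right)+|v\rangle\langle n|+|n\rangle\langle v|\ .$$

The mean of this commutator in $\rho$ is at least $2\sigma_y(1-2\epsilon-\sqrt{2\epsilon})\ge2c\sigma_y$.

Let $\langle W\rangle_\xi$ be the expectation value for one noise realization. Under the shift $\xi(-s)\to\xi(-s)+kh(s)$,

$$\partial_k\langle W\rangle_\xi=\int h(s)\,\langle i[W,x(-s)]\rangle_\xi\,ds\ .$$

We insert Eq. (6). The term $Z_{-s}$ commutes with $W$, and $R_{-s}$ contributes at most $F\omega s^2$ in modulus. Therefore

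$$\mathbb E\,\partial_k\langle W\rangle_\xi\ge2\int h(s)\left(c\sigma-\tfrac12\Omega^2s^2\right)ds=2\int h^2\,ds\ .$$

On the other hand, $|\langle W\rangle_\xi|\le2|\langle n|\rho_\xi|w\rangle|$ implies $\mathbb E\langle W\rangle_\xi^2\le4\epsilon$. Gaussian integration by parts and the Cauchy–Schwarz inequality give

$$2\Gamma\,\mathbb E\,\partial_k\langle W\rangle_\xi=\mathbb E\left[\langle W\rangle_\xi\int h(s)\,\xi(-s)\,ds\right]\le2\sqrt\epsilon\left(2\Gamma\int h^2\,ds\right)^{1/2}.$$

Combining the last two inequalities,

$$\epsilon\ge2\Gamma\int h^2\,ds=\frac{16\sqrt2}{15}(c\sigma)^{5/2}\,\frac\Gamma\Omega\ge0.38\,\sigma^{5/2}\,\frac\Gamma\Omega\ .\qquad\blacksquare$$

### 5.4 Conditional displacements

From here on we use Eq. (3) in the interaction picture, where $x(t)=x\cos\omega t+p\sin\omega t$ and $p(t)=p\cos\omega t-x\sin\omega t$.

Apply $g(t)=u+v\,\mathrm{sgn}(t-t_0)$ in a window of length $\tau$ centered on $t_0$. The Magnus series ends at second order, and that term is a global phase because $\sigma_z^2=1$. With $a=\omega\tau/2$, the propagator is exactly

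$$\exp\left\{-i\sigma_z\frac2\omega\left[u\sin a\ x(t_0)+v(1-\cos a)\,p(t_0)\right]\right\}\ .$$

To obtain $e^{-irX\sigma_z}$ for the quadrature $X=x(t_0)\cos\theta+p(t_0)\sin\theta$, we need

$$|u|+|v|=\frac{r\omega}2\left(\frac{|\cos\theta|}{\sin a}+\frac{|\sin\theta|}{1-\cos a}\right)\le g\ . \tag{7}$$

We call $r$ the size of the pulse and assume $r\le g/\omega$. Transmon rotations turn $\sigma_z$ into any other Pauli operator.

**Long pulses.** By Cauchy–Schwarz, $|u|+|v|\le r\omega/[4\sin^2(a/2)\cos(a/2)]$. For $y\le0.6$ we have $\sin^2y\cos y\ge0.73y^2$. So any quadrature is available at any moment with

$$\tau=2.4\sqrt r/\Lambda\ . \tag{8}$$

**Short pulses.** Suppose $X=\pm x(t_1)$, with $t_1$ an end of the window. Such a moment occurs every half period. Then $\theta=\pm a$ modulo $\pi$, and $|u|+|v|=\frac{r\omega}2[\cot a+\cot(a/2)]\le3r/\tau$. It suffices to take

$$\tau=3r/g\ . \tag{9}$$

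### 5.5 Effect of decoherence

Consider a fixed schedule of pulses, some of which may be skipped depending on the record. Let $T$ be its duration and $S=\sum_jr_j$ its total size. Let the exposure time $T_e$ be the total time between each transmon preparation and the following measurement or reset. If the schedule fails with probability $P_0$ without decoherence, then

$$P_\text{fail}\le2P_0+\gamma T_e+4\Gamma T\left(5S+\sqrt{n_\text{max}+\tfrac12}\right)^2 \tag{10}$$

for any initial state.

To see this, first remove the transmon dissipator. Its diamond norm is at most $2\gamma$, so probabilities change by at most $\gamma T_e$.

Next, move to the frame displaced by the classical response to $\xi$. Pulse $j$ acquires a rotation $e^{-i\phi_j\sigma_z}$, where

$$\phi_j=\int_{\text{pulse }j}dt\,g(t)\int_0^tdt'\,\sin[\omega(t-t')]\,\xi(t')\ .$$

The coefficient of $\xi(t')$ is at most $r_j$ before the pulse, and at most $g\omega\tau^2/2\le5r_j$ during it. Hence $\mathbb E\,\phi_j^2\le2\Gamma T(5r_j)^2$.

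The final frame displacement $\zeta$ has $\mathbb E|\zeta|^2=2\Gamma T$, and it changes $|n\rangle$ by at most $|\zeta|\sqrt{n+1/2}$ in norm. The failure amplitude is therefore at most $\sqrt{P_0}+\sum_j|\phi_j|+|\zeta|\sqrt{n+1/2}$. Squaring and averaging gives Eq. (10).

We may now analyze each schedule without decoherence.

### 5.6 Binary search from a thermal state

Fix an integer $q\ge1$. We write $C_q$ for constants that depend only on $q$.

In one *shot*, we prepare $\sigma_x=+1$, apply $e^{-irx\sigma_z}$ and measure $\sigma_y$. Given $x$, the result $\pm1$ has mean $\sin2rx$.

Let $\ell=3q$ and $D_j=\sqrt{6\ell}\,(8/7)^j$. Let $J$ be the smallest positive index with $D_J\ge2n_\text{th}+1$. For $j=J,\dots,1$, stage $j$ is:

1. Take $\ell j$ shots of size $r_j=1/(2D_j)$.
2. Displace $x$ by $D_j/4$, against the sign of the majority result.
3. Do the same for $p$.

**Reduction to a classical process.** In steps 1–2, each Kraus operator is a function of $x$ followed by a translation of $x$. The distribution of $x$ therefore evolves as for a classical variable.

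The same steps, averaged over results, shift $p$ by $\pm r_j$ per shot with equal probabilities. The translation of $x$ does not affect the distribution of $p$. Step 3 exchanges the roles of $x$ and $p$. Each marginal thus follows its own classical Markov chain exactly. The back-action in stage $j$ is at most $\ell j/(2D_j)\le D_j/8$, because $6(64/49)^j\ge4j$.

**Contraction.** Say that stage $j$ fails if the majority has the wrong sign while $D_j/2\le|x|\le9D_j/8$. In that range, $|\sin2r_jx|\ge\sin\frac12$. By Hoeffding's inequality, failure has probability at most $e^{-\ell j/9}$.

If a stage starts with $|x|\le D_j$ and does not fail, it ends with $|x|\le7D_j/8=D_{j-1}$. This holds whether the back-action comes before or after the correction, so it holds for $p$ too.

**Tails.** Stages $j,\dots,1$ together move $x$ by at most $\frac38\sum_{i\le j}D_i\le3D_j$. If the initial value $x_0$ satisfies $|x_0|\le D_J$ and the first failure is at stage $j$, the final $|x|$ is at most $4D_j$. If $|x_0|>D_J$, it is at most $4|x_0|$. Therefore

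$$\langle x^{2q}\rangle\le D_0^{2q}+\sum_{j\ge1}e^{-\ell j/9}(4D_j)^{2q}+4^{2q}\,\frac{\mathbb E\,x_0^{4q}}{D_J^{2q}}\le C_q\ .$$

The sum converges because $1/3>2\ln(8/7)$. The last term is bounded because $x_0$ is Gaussian with variance $n_\text{th}+1/2\le D_J/2$. The same bound holds for $p$.

We now use the standard elliptic estimate $\langle(b^\dagger b+1)^q\rangle\le C_q(1+\langle x^{2q}\rangle+\langle p^{2q}\rangle)$ [13]. Markov's inequality gives

$$\Pr(b^\dagger b>N)\le C_q/N^q\ , \tag{11}$$

independently of $n_\text{th}$.

**Cost.** The total size is $S=\sum_j\ell j/D_j\le C_q$. With long pulses, $T=\sum_j4.8\,\ell j/(\Lambda\sqrt{2D_j})\le C_q/\Lambda$. With short pulses, $T_e\le C_q/g$ and $T\le C_q\ln^2(2+n_\text{th})/\omega$.

### 5.7 Emptying and refilling the resonator

**Proof of Proposition 3:** Let $A=x\sigma_x/\sqrt2$ and $B=-p\sigma_y/\sqrt2$, so that $A+B=b\sigma_++b^\dagger\sigma_-$. The gate

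$$G_k=\exp\left[-\frac{i\pi}{2\sqrt k}(A+B)\right]$$

conserves the number of excitations and exchanges $|g,k\rangle$ with $|e,k-1\rangle$. We use the familiar ladder of such gates [14].

Suppose the resonator holds at most $N$ photons. For $k=N,\dots,1$, prepare $|g\rangle$, apply $G_k$ and measure the transmon. At most $k-1$ photons remain after step $k$, so the resonator ends in $|0\rangle$. By conservation of excitations, the number of results "$e$" equals the initial photon number. Applying $G_1,\dots,G_n$, each with the transmon prepared in $|e\rangle$, then produces $|n\rangle$.

This accomplishes counting and, after the search, preparation. It remains to build $G_k$ from long pulses.

Suzuki's formula of order $2q$ [15] is a product $Y(h)$ of $C_q$ factors $e^{-ic_ihA}$ or $e^{-ic_ihB}$, with $|c_i|\le1$. Its Taylor series agrees with that of $e^{-ih(A+B)}$ through order $h^{2q}$.

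Define $\|\psi\|_j=\|(b^\dagger b+1)^{j/2}\psi\|$. The operators $A$ and $B$ are bounded from norm $j+1$ to norm $j$. A conditional displacement of bounded size is bounded in each of these norms. Taylor's theorem thus gives, for $h\le\pi/2$,

$$\left\|\left[Y(h)-e^{-ih(A+B)}\right]\psi\right\|\le C_q\,h^{2q+1}\|\psi\|_{2q+1}\ .$$

Replace $G_k$ by $Y(h)^m$ with $h=\pi/(2m\sqrt k)$. Every pulse then has size below $2\le g/\omega$. We sum the errors along the ideal trajectory, which never holds more than $k$ photons. The amplitude error per gate is at most $C_q/m^{2q}$, uniformly in $k$.

By Eq. (11), a cutoff $N=O(\epsilon^{-1/q})$ with $N\ge n_\text{max}$ leaves an amplitude of at most $\sqrt\epsilon/4$ above it. There are at most $2N$ gates, so $m=O(\epsilon^{-1/q})$ keeps their total amplitude error below $\sqrt\epsilon/4$. Hence $2P_0\le\epsilon$.

By Eq. (8), and including the search,

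$$\Lambda T=O(N\sqrt m)=O(\epsilon^{-3/(2q)})\ ,\qquad S=O(\sqrt N)=O(\epsilon^{-1/(2q)})\ .$$

Inserting these into Eq. (10) and choosing $q\ge5/(2\delta)$ proves the claim. $\blacksquare$

### 5.8 Counting without transmon memory

We combine qubit-induced phase gates [16], Fourier synthesis in phase space [17] and random compilation [18].

**Proof of Proposition 4:**

*Phase gates.* Let $y=\alpha_1x+\alpha_2p$, and wait for a moment $t_1$ at which $x(t_1)\propto y$. With the transmon prepared in $\sigma_x=+1$, apply in turn:

1. a short pulse $e^{-iy\sigma_z/2}$ ending at $t_1$;
2. the rotation $e^{-i\mu(\sigma_x\cos\phi-\sigma_y\sin\phi)}$;
3. a short pulse $e^{iy\sigma_z/2}$ starting at $t_1$.

The product is $\exp\{-i\mu[\sigma_x\cos(y+\phi)-\sigma_y\sin(y+\phi)]\}$. After resetting the transmon, the resonator has undergone

$$\rho\to\rho-i\mu[\cos(y+\phi),\rho]+O(\mu^2)\ ,$$

with a remainder bounded in diamond norm uniformly in $y$.

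*Unitaries.* Let $K$ be Hermitian and of finite rank, with range spanned by Schwartz functions. Its Weyl expansion reads

$$K=\int d^2\alpha\ w(\alpha)\cos[y+\phi(\alpha)]\ ,\qquad we^{i\phi}=\frac{1}{2\pi}\mathrm{Tr}\left(Ke^{-iy}\right).$$

The weight $w\ge0$ decays faster than any power. Cutting the integral at $|\alpha|\le\alpha_\text{max}$ therefore changes $K$ arbitrarily little in norm.

Let $w_0$ be the remaining total weight. Apply $m$ phase gates with $\mu=w_0/m$, drawing each $\alpha$ independently with density $w/w_0$. On average, each gate equals conjugation by $e^{-iK/m}$ up to $O(w_0^2/m^2)$. The sequence thus implements $e^{-iK}$ up to $O(w_0^2/m)$.

*Counting.* Choose $N\ge n_\text{max}$ from Eq. (11) with $q=1$. For $n=0,\dots,N$, choose smooth normalized wavefunctions $\psi_n$ supported in $|x-n|\le d<1/2$. These are orthonormal. The map $|n\rangle\to\psi_n$ extends to a unitary on the span of both families, so it has the form $e^{-iK}$ and can be implemented.

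After applying it, take $L$ shots with short pulses of size $r=1/(2N+2)$. The means $\sin[n/(N+1)]$ are distinct, so a finite $L$ identifies $n$ to any desired accuracy. Replacing $x$ by $n$ in these shots changes the state by at most $Lrd$. We choose $d$, after $L$, to make this negligible. The shots then leave $\psi_n$ intact to the same accuracy.

A final unitary, selected by the result, maps $\psi_n$ to the required Fock state.

*Cost.* The quantities $N$, $L$, $d$, $\alpha_\text{max}$ and $m$ depend only on $n_\text{max}$ and $\epsilon$. For $g\ge C\omega$, every pulse satisfies $r\le g/\omega$. Including the search with short pulses,

$$S\le C\ ,\qquad T_e\le C/g\ ,\qquad T\le C\ln^2(2+n_\text{th})/\omega\ .$$

Equation (10), averaged over the random schedules, proves the claim. $\blacksquare$

### 5.9 The five-pulse gate

**Proof of Proposition 5:** Let $z=\beta^2=\pi^2/32$. Expanding the middle factor of $U$ as $\cos\beta p+i\sigma_y\sin\beta p$ gives

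$$U=\mathcal C-i\sigma_x\mathcal S+i\sigma_y\cos\tfrac z2\,\sin\beta p-\sigma_z\sin\tfrac z2\,\cos\beta p\ ,$$

where $\mathcal C=\frac12\sum_\pm\cos\beta(x\pm p)$ and $\mathcal S=\frac12\sum_\pm\sin\beta(x\pm p)$. The part of $U^2$ that flips the transmon is

$$-i\sigma_x\{\mathcal C,\mathcal S\}+i\sigma_y\cos\tfrac z2\,\{\mathcal C,\sin\beta p\}+\sigma_y\sin\tfrac z2\,[\mathcal S,\cos\beta p]\ .$$

We use the product rule for displacements, together with

$$\langle0|e^{i(\alpha_1x+\alpha_2p)}|1\rangle=\frac{i\alpha_1+\alpha_2}{\sqrt2}\,e^{-|\alpha|^2/4}\ .$$

This yields

$$\begin{aligned}
\langle0|\{\mathcal C,\mathcal S\}|1\rangle&=\tfrac{\beta}{\sqrt2}\,e^{-z}\left(e^{-z}+\cos z\right),\\
\langle0|\{\mathcal C,\sin\beta p\}|1\rangle&=-i\sqrt2\,\beta\cos\tfrac z2\;e^{-5z/4},\\
\langle0|[\mathcal S,\cos\beta p]|1\rangle&=-\sqrt2\,\beta\sin\tfrac z2\;e^{-5z/4}.
\end{aligned}$$

With $\langle e|\sigma_y|g\rangle=-i$, we find

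$$\left|\langle e,0|U^2|g,1\rangle\right|=\frac\pi8\left[e^{-z}\left(e^{-z}+\cos z\right)+2e^{-5z/4}\cos z\right]=0.9957\ldots$$

Its square is $0.991$. The reverse transition has the same probability because $U^\dagger=\sigma_zU\sigma_z$.

For the vacuum,

$$\langle g,0|U|g,0\rangle=e^{-z/2}+e^{-z/4}\sin\tfrac z2=0.99929\ldots\equiv\cos\vartheta\ .$$

Two applications of $U$ turn this state by an angle of at most $2\vartheta$, and $\cos^22\vartheta>0.994$.

The gate has three pulses of size $\beta$ and two of size $\beta/2$. Equation (8) gives $\Lambda T\le2.4\,(3\sqrt\beta+2\sqrt{\beta/2})<7.9$.

Finally, start the gate at $t=0$ and let $g/\omega\to\infty$. The three $x$ pulses have $|\theta|\le\omega T\to0$, so by Eq. (7) they take a time $o(1/\Lambda)$. Each of the two $p$ pulses takes $2\sqrt\beta/\Lambda$ to leading order. The total is $4\sqrt\beta/\Lambda\simeq2.98/\Lambda$. $\blacksquare$

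## 6 Outlook

The linear dependence on $\omega$ in Eq. (1) belongs to the dispersive method. The limit imposed by the junction itself scales as $\omega^{3/4}$, and a single longitudinally coupled qubit reaches it.

Two questions remain open. We have not shown that $\gamma\ll g$ is necessary, nor whether one scheme can combine the tolerances of both of ours. A natural first experiment would be the five-pulse gate on a resonator near 1 MHz, precooled by photon pressure.
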